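\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\LL}{{\mathcal{L}}}

\begin{document}
\title{The $\mu$-homotopy classes of weighted homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S15, 32S25, 32S35, 14B07}
\begin{abstract}
We show that the $\mu$-homotopy class of a weighted homogeneous polynomial with an isolated singularity is smooth and irreducible, for all weights and in any number of variables. The weights determine the modality and the \L ojasiewicz exponent of every member of the class. We also describe its $\mu$-constant monodromy group.
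\end{abstract}
\maketitle

\section*{Introduction}
The strange duality of Ebeling and Takahashi \cite{ET} compares algebraic data of an invertible polynomial $f$ with topological data of its transpose $f^t$. The two kinds of data behave differently under deformations. The maximal grading belongs to the polynomial. The Coxeter--Dynkin diagrams are shared by its whole \emph{$\mu$-homotopy class}, that is, by all singularities which can be joined to it by a family with constant Milnor number. One would therefore like to know what the class of a weighted homogeneous polynomial looks like.

Near the polynomial the answer is classical. By a theorem of Varchenko \cite{V2}, the $\mu$-constant stratum is a linear space whose dimension is Arnold's inner modality, and its members are semiquasihomogeneous. So the semiquasihomogeneous singularities form an open subset of the class. This says nothing about the points of the class on the boundary of that subset, or about further components attached there. In general, $\mu$-constant strata can be singular \cite{Lu}. The natural problem is the following.

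\begin{question*}
Is every singularity in the $\mu$-homotopy class of a weighted homogeneous polynomial semiquasihomogeneous?
\end{question*}

For modality at most two the answer is positive by Arnold's classification, and the corresponding moduli spaces were determined by Hertling and Gauss \cite{H2,GH}. We have not been able to answer the question in general. Instead we prove, without any restriction on the weights, the main numerical and geometric consequences which a positive answer would have.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $f$ be a weighted homogeneous polynomial of degree $d$ with an isolated singularity and with weights $w_1\le\dots\le w_n\le d/2$, $w_1<d/2$. The $\mu$-homotopy class of $f$ is smooth and irreducible, and its semiquasihomogeneous members with these weights form a dense Zariski open subset. Every member of the class has modality equal to the inner modality of $f$ and \L ojasiewicz exponent equal to $d/w_1-1$.
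\end{theorem*}

The formula $d/w_1-1$ was proved for weighted homogeneous polynomials in three variables by Krasi\'nski, Oleksik and P\l oski \cite{KOP}, and for semiquasihomogeneous singularities by Brzostowski \cite{B}. The latter result answers Teissier's question on the constancy of the \L ojasiewicz exponent for small $\mu$-constant deformations of a semiquasihomogeneous singularity. The theorem answers it for every connected $\mu$-constant family with at least one semiquasihomogeneous fibre. The corresponding statement for the multiplicity holds for all $\mu$-constant families, by Fern\'andez de Bobadilla and Pe\l ka \cite{FP}.

Our proofs are short, and their deep ingredients are the Hodge theoretic results of Varchenko and Hertling. The point is that these results give bounds which depend only on the spectrum. Such bounds hold on the entire class, and they are opposite to the bounds coming from semicontinuity.

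\smallskip
The paper is organized as follows. Section 1 contains the definitions and the results which we quote. In Section 2 we show that a class is smooth as soon as one of its members attains Varchenko's bound for the modality.

Section 3 is about arbitrary isolated hypersurface singularities. We prove the inequality $(\LL(f)+1)(\alpha_2-\alpha_1)\ge 1$ between the \L ojasiewicz exponent and the first gap of the spectrum. The main theorem follows in Section 4.

In Section 5 we identify the $\mu$-constant monodromy group of the class. Section 6 gives examples from the strange duality of the bimodal singularities.

\section{$\mu$-homotopy classes}

Let $\mm$ be the maximal ideal of $\CC\{x_1,\dots,x_n\}$. A \emph{singularity} is a germ $f\in\mm^2$ whose Jacobian ring $Jac(f)$ has finite dimension $\mu=\mu(f)$.

Throughout, $W=(w_1,\dots,w_n;d)$ is a system of positive integers with
\[
w_1\le\dots\le w_n\le d/2,\qquad w_1<d/2 .
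\]
Let $U_W$ be the set of weighted homogeneous polynomials of type $W$ with an isolated singularity. We assume that $U_W$ is not empty. It is Zariski open in a vector space, hence connected. By \cite{S}, every weighted homogeneous singularity other than $A_1$ is right equivalent to an element of such a set.

\begin{definition}
A singularity is \emph{semiquasihomogeneous of type $W$} if, in suitable coordinates, it is the sum of an element of $U_W$ and of terms of weighted degree greater than $d$.
\end{definition}

For $f\in U_W$ let $e_1,\dots,e_\mu$ be a monomial basis of $Jac(f)$, with weighted degrees $d_1\le\dots\le d_\mu$. These degrees depend only on $W$. The same monomials form a basis of $Jac(g)$ whenever $g-f$ consists of terms of degree greater than $d$ \cite{A}. The partial derivatives of $f$ have degree at least $d/2>w_1$. Therefore
\begin{equation}\label{eq:degrees}
d_1=0,\qquad d_2=w_1 .
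\end{equation}

\begin{definition}
The \emph{inner modality} of $W$ is $m(W):=\#\{i \mid d_i\ge d\}$.
\end{definition}

A singularity is determined up to right equivalence by its $k$-jet for $k\ge\mu+1$. We fix such a $k$, with $k\ge d$ if a system of weights is given. The jets with Milnor number $\mu$ form a locally closed subvariety of $\mm^2/\mm^{k+1}$.

\begin{definition}
The \emph{$\mu$-homotopy class} $C(f)$ of a singularity $f$ is the connected component of this variety containing the $k$-jet of $f$, with its reduced structure \cite[Section 3]{H2}. The class containing $U_W$ is denoted by $C_W$.
\end{definition}

Let $(M,0)\cong(\CC^\mu,0)$ be the base of a semiuniversal unfolding of $f$. The \emph{$\mu$-constant stratum} $S_\mu(f)\subset (M,0)$ is the reduced germ of those parameters for which there is only one critical point and its critical value is $0$.

The space $\Omega_f:=\Omega^n_{\CC^n,0}/df\wedge\Omega^{n-1}_{\CC^n,0}$ is a free $Jac(f)$-module of rank one. It carries the decreasing $V$-filtration induced from the Brieskorn lattice. The jumps of this filtration, counted with multiplicities, are the \emph{spectral numbers}
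\[
0<\alpha_1\le\dots\le\alpha_\mu<n .
\]
We put
\[
m(f):=\#\{i\mid \alpha_i\ge\alpha_1+1\}.
\]

We shall use the following known results.
\begin{itemize}
\item[(A)] Near the jet of $f$, the class $C(f)$ is isomorphic to $S_\mu(f)\times(\CC^r,0)$, where $r=\dim\mm^2/\mm^{k+1}-\mu+1$. A point of $C(f)$ is right equivalent to the singularity given by its projection to $S_\mu(f)$. The modality of $f$ is $\dim S_\mu(f)$. See \cite{G} and \cite[Theorem 4.3 and Section 7]{H2}.
\item[(B)] The spectral numbers are constant on $C(f)$ \cite{V1}. For $f\in U_W$ one has $\alpha_i=(w_1+\dots+w_n+d_i)/d$ \cite{SS}. In particular $m(f)=m(W)$.
\item[(C)] For singularities $f(x)$ and $g(z)$ in disjoint variables, the natural isomorphism $\Omega_f\otimes\Omega_g\cong\Omega_{f+g}$ identifies the tensor product of the $V$-filtrations with the $V$-filtration \cite{V0,SS}.
\item[(D)] Let $f_\varepsilon\in\mm^2$ be a holomorphic family with constant Milnor number. Then multiplication by $\partial f_\varepsilon/\partial\varepsilon|_{\varepsilon=0}$ maps $V^\alpha\Omega_{f_0}$ into $V^{\alpha+1}\Omega_{f_0}$ for all $\alpha$. See \cite{V2} and \cite[Chapter 12]{H1}.
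\item[(E)] The germ $S_\mu(f)$ is contained in a smooth subgerm of $(M,0)$ of dimension $m(f)$.
\end{itemize}
Statement (E) is Varchenko's bound $\dim S_\mu(f)\le m(f)$ \cite{V2} in the form given by Hertling \cite[Section 12.1]{H1}. Choose a Frobenius structure on $M$ and flat coordinates $t_1,\dots,t_\mu$, centred at $0$, in which the linear part of the Euler field is $\sum_i(1+\alpha_1-\alpha_i)t_i\partial/\partial t_i$. Then $t_i$ vanishes on $S_\mu(f)$ whenever $\alpha_i<\alpha_1+1$.

\section{Modality for extremal classes}

\begin{definition}
A singularity $f$ is called \emph{extremal} if $\dim S_\mu(f)=m(f)$.
\end{definition}

\begin{theorem}\label{thm:extremal}
Let $f$ be an extremal singularity. Then $C(f)$ is smooth and irreducible. For every $g\in C(f)$, the stratum $S_\mu(g)$ is smooth of dimension $m(f)$.
\end{theorem}

\begin{proof}
Put $m:=m(f)$. By (B) we have $m(g)=m$ for all $g\in C(f)$. Hence (A) and (E) give
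\[
\dim_g C(f)=\dim S_\mu(g)+r\le m+r .
\]
Let $Z$ be the set of points where equality holds. It contains $f$. It is closed, since the local dimension is upper semicontinuous.

Let $g\in Z$. By (E), the $m$-dimensional germ $S_\mu(g)$ lies in a smooth germ of dimension $m$, so the two germs coincide. By (A), a neighbourhood of $g$ in $C(f)$ is a manifold of dimension $m+r$. Thus $Z$ is also open. Since $C(f)$ is connected, we obtain $Z=C(f)$. Finally, a smooth connected variety is irreducible.
\end{proof}

Let $C_W^\circ$ be the set of $k$-jets which are semiquasihomogeneous of type $W$. Let $R$ be the group of $k$-jets of coordinate changes. Let $P$ be the set of $k$-jets $f+h$, where $f\in U_W$ and all terms of $h$ have weighted degree greater than $d$. The varieties $R$ and $P$ are smooth and connected, and $C_W^\circ$ is the image of the morphism
\begin{equation}\label{eq:Phi}
\Phi\colon R\times P\longrightarrow C_W,\qquad(\varphi,g)\longmapsto g\circ\varphi .
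\end{equation}
The next statement is essentially Varchenko's theorem. We include its deduction from (E).

\begin{lemma}\label{lem:open}
Every member of $C_W^\circ$ is extremal, and $C_W^\circ$ is Zariski open in $C_W$.
\end{lemma}

\begin{proof}
Let $g\in P$. Then $g+\sum_i t_ie_i$ is a semiuniversal unfolding, where the $e_i$ are chosen for the principal part of $g$. If $t$ is small and $t_i=0$ for all $i$ with $d_i<d$, then this function is semiquasihomogeneous of type $W$. So $S_\mu(g)$ contains a linear subspace of dimension $m(W)$. By (B) and (E), it is equal to this subspace.

Hence $g$ is extremal, and by (A) all members of $C_W$ near $g$ lie in $C_W^\circ$. Since $C_W^\circ$ is invariant under $R$, it is open in the classical topology. As the image of $\Phi$ it is constructible. It is therefore Zariski open.
\end{proof}

\section{\L ojasiewicz exponents}

\begin{definition}
The \emph{\L ojasiewicz exponent} $\LL(f)$ of a singularity $f$ is the infimum of all $\theta>0$ such that
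\[
|\nabla f(x)|\ge c|x|^\theta
\]
near the origin, for some $c>0$.
\end{definition}

The following theorem holds for all singularities. The number $1/(\LL(f)+1)$ also occurs in the inequalities of Loeser \cite{Lo} and of Dirks and Musta\c{t}\u{a} \cite{DM}, which compare $\alpha_1$ with the first spectral number of a hyperplane section. Their proofs use auxiliary $\mu$-constant families as well.

\begin{theorem}\label{thm:gap}
Let $f$ be a singularity. Then we have
\[
\mm\cdot V^\alpha\Omega_f\subset V^{\alpha+\frac{1}{\LL(f)+1}}\Omega_f
\]
for all $\alpha$. In particular, if $\mu(f)\ge2$, then
\begin{equation}\label{eq:gap}
(\LL(f)+1)(\alpha_2-\alpha_1)\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell\in\mm$ and $\theta>\LL(f)$. Choose integers $N$ and $b$ with $2\le b\le N-2$ and
\begin{equation}\label{eq:choice}
N-b<b/\theta .
\end{equation}
Consider the family
\[
F_\varepsilon(x,z):=f(x)+z^N+\varepsilon\,\ell(x)z^b,\qquad|\varepsilon|\le1 ,
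\]
in $n+1$ variables. We claim that its Milnor number at the origin is constant.

Let $(x,z)$ be a critical point of $F_\varepsilon$ near the origin. In what follows the constants $c_i$ do not depend on $\varepsilon$. From $\nabla f(x)=-\varepsilon z^b\nabla\ell(x)$ we get
\[
|x|\le c_1|z|^{b/\theta}.
\]
So $z=0$ implies $x=0$. If $z\ne0$, the equation $\partial F_\varepsilon/\partial z=0$ becomes $Nz^{N-b}=-\varepsilon b\,\ell(x)$. Therefore
\[
|z|^{N-b}\le c_2|x|\le c_3|z|^{b/\theta}.
\]
By \eqref{eq:choice} this is impossible for small $z$. Thus the origin is the only critical point of $F_\varepsilon$ in a neighbourhood independent of $\varepsilon$. The claim follows from the conservation of the total Milnor number.

The forms $z^jdz$, $0\le j\le N-2$, are a basis of $\Omega_{z^N}$ adapted to the $V$-filtration, and $z^jdz$ has order $(j+1)/N$. Let $\omega\in V^\alpha\Omega_f$. By (C) we have $\omega\otimes dz\in V^{\alpha+1/N}\Omega_{F_0}$. Applying (D) to the family $F_\varepsilon$ gives
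\[
\ell\omega\otimes z^bdz\in V^{\alpha+1+1/N}\Omega_{F_0}.
\]
Since $b\le N-2$, a second application of (C) yields
\[
\ell\omega\in V^{\alpha+1-b/N}\Omega_f .
\]
Condition \eqref{eq:choice} says that $1-b/N<1/(\theta+1)$. We may take $\theta$ arbitrarily close to $\LL(f)$, and then $1-b/N$ arbitrarily close to $1/(\theta+1)$. Since $V^\beta=\bigcap_{\gamma<\beta}V^\gamma$, the first statement follows.

Now take $\alpha=\alpha_1$, so that $V^\alpha\Omega_f=\Omega_f$. The subspace $\mm\,\Omega_f$ has codimension one. Hence only one spectral number is smaller than $\alpha_1+1/(\LL(f)+1)$. This proves \eqref{eq:gap}.
\end{proof}

The opposite inequality will come from the following two known facts. The second one is due to Teissier \cite{T}, and we follow the method of P\l oski \cite{P}.

\begin{lemma}\label{lem:upper}
If $g$ is semiquasihomogeneous of type $W$, then $\LL(g)\le d/w_1-1$.
\end{lemma}

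\begin{proof}
In weighted coordinates put $\rho(x):=\max_i|x_i|^{1/w_i}$. The principal part of $g$ has no critical point on the compact set $\{\rho=1\}$. By homogeneity there is a $c>0$ with
\[
\max_i\ \rho^{\,w_i-d}\left|\frac{\partial g}{\partial x_i}\right|\ge c
\]
for all small $\rho>0$, since the terms of higher degree contribute only $O(\rho)$. Hence $|\nabla g|\ge c\rho^{\,d-w_1}$. On the other hand, $|x|\le\sqrt n\,\rho^{\,w_1}$ for $\rho\le1$.
\end{proof}

\begin{lemma}\label{lem:semi}
Let $f_t\in\mm^2$ be a holomorphic family over a disc with constant Milnor number $\mu$. If $\LL(f_t)\le\theta$ for all $t\ne0$, then $\LL(f_0)\le\theta$.
\end{lemma}

\begin{proof}
The map germ $(x,t)\mapsto(p,t):=(\nabla f_t(x),t)$ is finite of degree $\mu$. Choose a proper representative over a polydisc. Since $\mu(f_t)=\mu$, its fibre over $(0,t)$ is the single point $(0,t)$. Let
\[
X^\mu+a_1(p,t)X^{\mu-1}+\dots+a_\mu(p,t)
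\]
be the characteristic polynomial of the function $x_i$ with respect to this map. Its coefficients are holomorphic.

Let $\theta'>\theta$ and fix $t\ne0$. As $p\to0$, all points of the fibre over $(p,t)$ tend to $(0,t)$. So all roots are $O(|p|^{1/\theta'})$, and $a_j(p,t)=O(|p|^{j/\theta'})$. Thus the Taylor coefficients of $a_j$ with respect to $p$ of order less than $j/\theta'$ vanish for $t\ne0$. They are holomorphic in $t$, so they vanish for $t=0$ too. For $p=\nabla f_0(x)$ we conclude that
\[
|x_i|\le2\max_j|a_j(p,0)|^{1/j}=O(|p|^{1/\theta'}).
\]
This holds for all $i$ and all $\theta'>\theta$.
\end{proof}

\section{The class of a weighted homogeneous polynomial}

We can now put the two preceding sections together.

\begin{theorem}\label{thm:main}
Let $W=(w_1,\dots,w_n;d)$ be a system of weights as in Section 1.
\begin{itemize}
\item[{\rm (i)}] The class $C_W$ is smooth and irreducible, and $C_W^\circ$ is a dense Zariski open subset.
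\item[{\rm (ii)}] For every $g\in C_W$, the stratum $S_\mu(g)$ is smooth of dimension $m(W)$. In particular, $g$ has modality $m(W)$.
\item[{\rm (iii)}] For every $g\in C_W$, we have $\LL(g)=d/w_1-1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:open}, the class $C_W$ contains an extremal singularity and $C_W^\circ$ is a non-empty Zariski open subset. So (i) and (ii) follow from Theorem \ref{thm:extremal} and (A).

Let $g\in C_W$. By (i) there is a holomorphic disc in $C_W$ with centre $g$ whose other points lie in $C_W^\circ$. Lemma \ref{lem:upper} and Lemma \ref{lem:semi} give $\LL(g)\le d/w_1-1$. By (B) and \eqref{eq:degrees}, the spectral numbers of $g$ satisfy $\alpha_2-\alpha_1=w_1/d$. Hence \eqref{eq:gap} gives $\LL(g)\ge d/w_1-1$.
\end{proof}

\begin{corollary}
If a $\mu$-constant family of singularities over a connected base has a semiquasihomogeneous member, then the modality and the \L ojasiewicz exponent are constant in the family.
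\end{corollary}

\begin{proof}
For $\mu=1$ all members are right equivalent. Otherwise their $k$-jets lie in one class $C_W$.
\end{proof}

\begin{remark}
Hertling's moduli space $M_\mu^{mar}$ of marked singularities is locally isomorphic to the $\mu$-constant strata \cite[Theorem 4.3]{H2}. So for the class $C_W$ it is, with its reduced structure, a manifold of dimension $m(W)$. The question in the Introduction asks whether the proper subvariety $C_W\setminus C_W^\circ$ is empty. Theorem \ref{thm:main} does not decide this.
\end{remark}

\section{Additional features: the monodromy group}

The \emph{$\mu$-constant monodromy group} $G^{smar}(f)$ of a singularity $f$ is the group of automorphisms of its Milnor lattice generated by the monodromies of all $\mu$-constant families containing $f$. By \cite[Lemma 3.5]{H2}, it is the image of $\pi_1(C(f),f)$. Gauss and Hertling \cite[Section 1]{GH} ask how to control the group $G^{mar}(f)=\pm G^{smar}(f)$ in general. For a weighted homogeneous polynomial of multiplicity at least three, it suffices to consider families of weighted homogeneous polynomials.

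\begin{theorem}\label{thm:monodromy}
Assume that $w_n<d/2$, and let $f\in U_W$. Then $G^{smar}(f)$ is the image of $\pi_1(U_W,f)$.
\end{theorem}

\begin{proof}
Let $Q\subset R$ be the subgroup of those jets whose $i$-th component has weighted order at least $w_i$ for all $i$. It is Zariski open in a vector space, hence connected. By \cite[Theorem 2.1]{GHP}, a coordinate change which maps an element of $P$ to an element of $P$ respects the weighted order. So the non-empty fibres of the morphism $\Phi$ in \eqref{eq:Phi} are the sets
\[
\{(\psi^{-1}\circ\varphi,\ g\circ\psi)\mid\psi\in Q\},
\]
and these are connected.

By Theorem \ref{thm:main}, $\Phi$ is dominant and $C_W$ is smooth and irreducible. Like every dominant morphism of complex varieties, $\Phi$ is a topological fibre bundle over some non-empty Zariski open subset $C'$ of its target. The fibres being connected, $\pi_1(\Phi^{-1}(C'))\to\pi_1(C')$ is surjective. Since $C_W$ is smooth and irreducible, $\pi_1(C')\to\pi_1(C_W)$ is surjective too. Therefore $\pi_1(R\times P)\to\pi_1(C_W)$ is surjective.

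The coordinate change $\varphi$ identifies the Milnor lattices of $g\circ\varphi$ and of $g$. So the pull-back under $\Phi$ of the local system of Milnor lattices comes from the factor $P$. Finally, $P$ is the product of $U_W$ and a vector space.
\end{proof}

Let $\Gamma$ be the group of graded automorphisms of $\CC[x_1,\dots,x_n]$, and let $\Gamma_f\subset\Gamma$ be the stabilizer of $f$.

\begin{corollary}\label{cor:rigid}
Assume that $w_n<d/2$ and that $d_i\ne d$ for all $i$. Then $G^{smar}(f)$ is the image of $\Gamma_f$, for every $f\in U_W$.
\end{corollary}

\begin{proof}
The tangent space to the $\Gamma$-orbit of $f$ is the part of degree $d$ of the Jacobian ideal. By assumption it contains all polynomials of degree $d$. So all orbits in $U_W$ are open, and $U_W\cong\Gamma/\Gamma_f$. A loop in $U_W$ lifts to a path in $\Gamma$ from the identity to an element of $\Gamma_f$, and this element induces the monodromy of the loop. Every element of $\Gamma_f$ arises in this way, because $\Gamma$ is connected.
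\end{proof}

\section{Examples}

The strange duality of \cite[Section 6]{ET} sends four of the 14 exceptional bimodal singularities to singularities of modality greater than two. Table \ref{Tab} lists the transposes $f^t$, their reduced systems of weights in the order $x,y,z$, and the values which the modality and the \L ojasiewicz exponent take on their $\mu$-homotopy classes.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Name & Dual & $f^t$ & Weights & $\mu$ & $m(W)$ & $\LL$\\
\hline\hline
$Z_{19}$ & $E_{25}$ & $x^2+y^9z+z^3$ & $(27,4,18;54)$ & 25 & 3 & $25/2$\\
$Q_{17}$ & $Z_{2,0}$ & $x^3y+y^5z+z^2$ & $(3,1,5;10)$ & 21 & 3 & $9$\\
$Q_{18}$ & $E_{30}$ & $x^3+y^8z+z^2$ & $(16,3,24;48)$ & 30 & 4 & $15$\\
$S_{17}$ & $X_{2,0}$ & $x^6y+y^2z+z^2$ & $(1,2,4;8)$ & 21 & 4 & $7$\\
\hline
\end{tabular}
\end{center}
\caption{Duals of exceptional bimodal singularities}\label{Tab}
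\end{table}

The socle of $Jac(f^t)$ has degree $3d-2\sum_iw_i$. By duality, $m(W)$ is the number of basis monomials of degree at most $2(d-\sum_iw_i)$. In the four rows these are $\{1,y,y^2\}$, $\{1,y,y^2\}$, $\{1,y,y^2,y^3\}$ and $\{1,x,x^2,y\}$.

\begin{example}
Let $f=x_1^{p_1}+\dots+x_n^{p_n}$ with pairwise coprime exponents $p_i\ge3$. The only monomials of degree $d$ are the $x_i^{p_i}$, and they lie in the Jacobian ideal. By Corollary \ref{cor:rigid}, $G^{smar}(f)$ is the image of the diagonal symmetry group of $f$. This is the cyclic group generated by the Milnor monodromy, in agreement with \cite[Theorem 3.3]{H2}.
\end{example}

\begin{example}
Extremal singularities need not be semiquasihomogeneous. The cusp singularity $x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3}+axyz$ with $\sum_i1/\gamma_i<1$ and $a\neq 0$ has the spectral numbers $1$, $2$ and $1+j/\gamma_i$ for $0<j<\gamma_i$. So $m(f)=1$, which is its modality.
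\end{example}

\end{document}
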